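\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{example}[theo]{Example}
\newtheorem{innerrestate}{Theorem}
\newenvironment{restate}[1]
  {\renewcommand\theinnerrestate{#1}\innerrestate}{\endinnerrestate}
\newenvironment{proof}{\noindent{\sc Proof}.}{\hfill$\Box$\bigskip}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dci}{\overrightarrow{\rm Circ}}
\newcommand{\OP}{{\rm OP}^\ast}

\title{The directed Oberwolfach problem: \\ a short proof of the extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solution to the directed Oberwolfach problem $\OP(m_1,\ldots,m_\ell)$ is a partition of the arcs of a complete symmetric digraph into directed 2-factors with cycle lengths $m_1,\ldots,m_\ell$. Kadri and \v{S}ajna proved that a solution can be extended by a cycle of length $t$, or by $\frac t2$ cycles of length 2 when $t$ is even, whenever $t>\sum m_i$ and $t\ge 2\sum\lceil \frac{m_i}{2}\rceil$. Their proof passes through twenty subcases and several exceptional constructions. We obtain both extensions, over the same range, by deleting arcs from a single zigzag path according to one rule. The only outside result needed is the theorem of Bermond, Favaron, and Mah\'eo on 4-regular circulants, which the original proof also uses.
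\end{abstract}

\section{Introduction}

In 1967, Ringel asked when the guests at a meeting can be seated at round tables of given sizes, over a series of meals, so that any two of them are neighbours exactly once. This is the Oberwolfach problem. Its directed version, due to Burgess and \v{S}ajna \cite{BurSaj}, distinguishes the left neighbour from the right. Formally, let $m_1,\ldots,m_\ell\ge 2$ be integers with sum $n$. A solution to $\OP(m_1,\ldots,m_\ell)$ is a decomposition of the complete symmetric digraph $K_n^\ast$ into spanning subdigraphs, each consisting of disjoint directed cycles of lengths $m_1,\ldots,m_\ell$.

Tables of equal size are fully understood.

\begin{theo}{\rm \cite{AdaBry,BenZha,BerGerSot,BurFraSaj,BurSaj,Lac,Til}}\label{thm:uniform}
If $m_1=\ldots=m_\ell\ge 2$, then $\OP(m_1,\ldots,m_\ell)$ has a solution precisely when $(m_1,\ldots,m_\ell)$ is none of $(4)$, $(6)$, $(3,3)$.
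\end{theo}

For odd $n$, orienting each factor of an undirected solution in both ways gives a directed solution. The solution of the undirected problem with two tables, completed by Traetta, therefore has the following consequence.

\begin{theo}{\rm \cite{Tra}}\label{thm:Tra}
If $3\le m_1<m_2$, the sum $m_1+m_2$ is odd, and $(m_1,m_2)\ne(4,5)$, then $\OP(m_1,m_2)$ has a solution.
\end{theo}

Kadri and \v{S}ajna \cite{KadSaj} found a recursive method for tables of different sizes. Their main result, and the subject of this paper, is the following extension theorem. The symbol $2^{\langle k\rangle}$ stands for $k$ terms equal to 2.

\begin{theo}{\rm \cite[Theorem 1.6]{KadSaj}}\label{thm:main}
Suppose that $\OP(m_1,\ldots,m_\ell)$ has a solution, where $\ell\ge1$ and every $m_i\ge 2$. Let $s$ be the sum of the $m_i$, and let exactly $a$ of them be odd. For every integer $t>s$ with $s+a\le 2\lfloor\frac t2\rfloor$,
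\begin{enumerate}[(1)]
\item $\OP(m_1,\ldots,m_\ell,t)$ has a solution; and
\item $\OP(m_1,\ldots,m_\ell,2^{\langle t/2\rangle})$ has a solution if $t$ is even.
\end{enumerate}
\end{theo}

Its principal application concerns two tables.

\begin{theo}{\rm \cite[Theorem 1.7]{KadSaj}}\label{thm:two}
Let $2\le m_1\le m_2$. If $m_1\in\{4,6\}$ and $m_2$ is even, assume also that $m_1+m_2<14$. Then $\OP(m_1,m_2)$ has a solution precisely when $(m_1,m_2)\ne(3,3)$.
\end{theo}

Horsley and Lacaze-Masmonteil \cite{HorLac} have since solved the cases left out of Theorem~\ref{thm:two}, and Burgess, Danziger, and Lacaze-Masmonteil \cite{BurDanLac} have settled the problem for even cycle lengths when $n\equiv 2\pmod 4$. These papers quote results of \cite{KadSaj} without reproving them, and we know of no proof of Theorem~\ref{thm:main} other than the original one.

In that proof, the $t$ new vertices are identified with $\ZZ_t$. Then $s-1$ nonzero differences are reserved for a circulant that must be factorized, and the others must each occur once in a starter of a prescribed shape. The reserved set is fixed in advance and consists essentially of the smallest differences. Fitting a starter to the remaining ones takes fifteen subcases for part~(1) and five for part~(2) \cite[Lemmas 6.2 and 7.2]{KadSaj}. The proof also needs Westlund's theorem on 6-regular circulants \cite{Wes}, and separate solutions for $(3,t)$ and $(2,2,t)$ with $t$ even.

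We keep this framework, but let the starter determine the reserved set. We begin with a path whose arcs have spans $1,2,3,\ldots$ in order, and delete arcs in adjacent pairs. Keeping one arc between two deleted pairs produces the isolated arc that an odd table requires. At the same time, each deleted pair frees two consecutive differences, and these always give Hamilton cycles. The pieces of the starter are disjoint because they are cut from one path. One such cut serves both parts of the theorem, with an adjustment of at most two arcs for parity, and there are no exceptional values of $s$ or $t$.

Several ingredients are borrowed. The reduction in Section~3 is that of \cite[Corollary 5.2]{KadSaj}, and grouping differences into consecutive pairs is also done there. The zigzag path is the classical graceful labelling of a path, familiar from Walecki's construction. Joining such a path to a reversed translate of itself appears in \cite{KadSaj}, and is related to the doubling construction for graceful labellings \cite{BurTra,BurDanTra}. What is new is the cutting rule of Section~4 and its use in Section~5.

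Section~2 fixes notation and treats the circulants. Section~3 reduces the problem to finding a starter, and Section~4 constructs half of it. Theorems~\ref{thm:main} and \ref{thm:two} are proved in Section~5. Theorems~\ref{thm:uniform} and \ref{thm:Tra} and the appendix play no part in the proof of Theorem~\ref{thm:main}.

\section{Prerequisites}

Let $M$ be a sequence of integers, each at least 2. An {\em $M$-factor} of a digraph is a spanning union of disjoint directed cycles whose lengths are the terms of $M$. An {\em $M$-factorization} is a partition of the arc set into $M$-factors. We write $(M,N)$ for the concatenation of two sequences. A directed path may consist of one vertex. A {\em single arc} of a digraph is a component that is a directed path with one arc.

The {\em difference} of an arc $(x,y)$ with $x,y\in\ZZ_t$ is $y-x$. For $D\subseteq\ZZ_t\setminus\{0\}$, the circulant $\dci(t;D)$ has vertex set $\ZZ_t$ and contains all arcs with difference in $D$. If $d$ is coprime to $t$, then $\dci(t;\{d\})$ is a directed Hamilton cycle. A loopless digraph $H$ on $\ZZ_t$ is {\em rainbow} if its arcs have distinct differences. We denote by $U(H)$ the set of nonzero elements of $\ZZ_t$ that are not differences of arcs of $H$. Finally, $\pm L$ means $L\cup(-L)$.

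\begin{theo}{\rm \cite{BerFavMah}}\label{thm:BFM}
Every connected 4-regular undirected circulant graph is the edge-disjoint union of two Hamilton cycles.
\end{theo}

\begin{lemma}\label{lem:pairs}
Let $t\ge3$ and $k=\lfloor\frac t2\rfloor$. Suppose that $L\subseteq\{1,\ldots,k-1\}$ is a disjoint union of sets, each equal to $\{1\}$ or of the form $\{d,d+1\}$. Then $\dci(t;\pm L)$ has a $(t)$-factorization and, if $t$ is even, a $(2^{\langle k\rangle})$-factorization.
\end{lemma}

\begin{proof}
The undirected circulant with differences $\pm1$ is a Hamilton cycle. The one with differences $\pm d,\pm(d+1)$ is 4-regular since $d+1<\frac t2$, and connected since $(d+1)-d=1$. By Theorem~\ref{thm:BFM}, the undirected circulant with differences $\pm L$ thus decomposes into Hamilton cycles. For the first claim, orient each of them in both ways. For the second, split each into two perfect matchings and replace every edge by a directed 2-cycle.
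\end{proof}

\section{The recursive construction: \\ reduction to a starter}

In this section, $M=(m_1,\ldots,m_\ell)$ has sum $s$ and exactly $a$ odd terms, and
$$r=\frac{s+a}{2}=\sum_{i=1}^{\ell}\left\lceil\frac{m_i}{2}\right\rceil .$$

\begin{lemma}\label{lem:starter}
Let $t\ge 2r$. Let $H$ be a rainbow digraph on $\ZZ_t$ that is a disjoint union of $a$ single arcs, a digraph $R$ with $t-2r$ arcs, and isolated vertices. Assume that either
\begin{enumerate}[(1)]
\item $N=(t)$, and $R$ is a disjoint union of at most $r$ directed paths; or
\item $t$ is even, $N=(2^{\langle t/2\rangle})$, and $R$ is a disjoint union of directed 2-cycles.
\end{enumerate}
If $\OP(M)$ has a solution and $\dci(t;U(H))$ has an $N$-factorization, then $\OP(M,N)$ has a solution.
\end{lemma}

\begin{proof}
Let $F$ be a disjoint union of directed cycles with lengths $(M,N)$. We choose a set $X$ of $s$ pairwise non-adjacent vertices of $F$ such that $F-X\cong H$.

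On the cycle of length $m_i$, choose $\lfloor\frac{m_i}{2}\rfloor$ pairwise non-adjacent vertices. Their removal leaves isolated vertices, together with one single arc if $m_i$ is odd. This accounts for $s-r$ vertices of $X$. The other $r$ are taken from the cycles belonging to $N$, so as to leave a copy of $R$ and isolated vertices. In case (2), take one vertex from each of $r$ of the 2-cycles. In case (1), add one-vertex paths to $R$ until there are exactly $r$ paths. These have $t-r$ vertices in all, so arranging them cyclically with a new vertex after each gives a directed $t$-cycle; take the $r$ new vertices. Now $F-X$ and $H$ both have $t$ vertices and agree apart from isolated vertices, so they are isomorphic. Label $F$ so that $F-X=H$.

Let $\ZZ_t$ act on $X\cup\ZZ_t$ by translating $\ZZ_t$ and fixing each vertex of $X$. Every $x\in X$ has one in-neighbour and one out-neighbour in $F$, both in $\ZZ_t$, and $H$ is rainbow. Hence the $t$ translates of $F$ cover exactly once each arc between $X$ and $\ZZ_t$, and each arc within $\ZZ_t$ whose difference is not in $U(H)$.

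The uncovered arcs form the complete symmetric digraph on $X$ and the circulant $\dci(t;U(H))$. As $H$ has $a+t-2r=t-s$ arcs, $|U(H)|=s-1$. So these two digraphs decompose into $s-1$ $M$-factors and $s-1$ $N$-factors, respectively. Pairing them off completes the solution.
\end{proof}

\section{Cutting a zigzag path}

The {\em span} of an arc $(x,y)$ between two integers is $|y-x|$.

\begin{lemma}\label{lem:cut}
Let $h,b,c\ge0$ be integers and $k=h+b+3c+1$. There is a digraph $G$ on $\{0,\ldots,k-1\}$ with the following properties.
\begin{enumerate}[(a)]
\item $G$ is a disjoint union of a directed path $T$ with $b$ arcs, $c$ single arcs, and $h+c$ isolated vertices, which we call spare.
\item The arcs of $G$ have distinct spans. The set $L$ of elements of $\{1,\ldots,k-1\}$ that are not spans of its arcs is a disjoint union of pairs $\{d,d+1\}$ and, when $h$ is odd, the set $\{1\}$.
\item If $b+c\ge1$, then $G$ has an arc $e$ whose span is $1$ if $h$ is even, and $k-1$ if $h$ is odd. It is one of the $c$ single arcs if $c\ge1$, and the last arc of $T$ if $c=0$.
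\end{enumerate}
\end{lemma}

\begin{proof}
The zigzag path $0,\,k-1,\,1,\,k-2,\,2,\ldots$ visits each of $0,\ldots,k-1$ once, and its successive spans are $k-1,k-2,\ldots,1$. Direct it forwards if $h$ is even, and backwards if $h$ is odd. Label its $k-1$ arcs, in the chosen direction, with the letters of the word
$$\underbrace{0\cdots0}_{h}\ \underbrace{1\cdots1}_{b}\ \underbrace{001\ 001\ \cdots\ 001}_{c\ \mbox{\scriptsize blocks}},$$
and obtain $G$ by deleting the arcs labelled 0.

Deleting the first $h$ arcs isolates $h$ vertices, the next $b$ arcs form $T$, and each block $001$ contributes an isolated vertex and a single arc. This proves (a). The two zeros of a block have consecutive spans. The first $h$ zeros can be grouped into adjacent pairs as well, except that when $h$ is odd the first is left over, and its span is then 1. This proves (b). If $b+c\ge1$, the word ends in 1, and the last arc of the path satisfies (c).
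\end{proof}

\section{Main extension results}

We repeat the statement of the extension theorem in the notation of Section~3.

\begin{restate}{\ref{thm:main}}
Suppose that $\OP(M)$ has a solution, $t>s$, and $r\le\lfloor\frac t2\rfloor$. Then {\rm (1)}~$\OP(M,t)$ has a solution, and {\rm (2)}~$\OP(M,2^{\langle t/2\rangle})$ has a solution if $t$ is even.
\end{restate}

\begin{proof}
Put
$$k=\left\lfloor\frac t2\right\rfloor,\qquad b=k-r,\qquad c=\left\lfloor\frac a2\right\rfloor,\qquad h=r-1-3c.$$
Every odd $m_i$ is at least 3, so $r\ge 2a\ge 4c$. As also $r\ge1$, we have $r>3c$, that is, $h\ge0$. Take $G$, $T$, and $L$ from Lemma~\ref{lem:cut}. Lemma~\ref{lem:pairs} applies to $L$. If $a\ge1$ or $h\ge1$, then $r\ge2$; in this case $h+3c\ge1$, so $G$ has a spare vertex $w$.

Define the {\em mirror image} of an arc $(x,y)$ of $G$ to be the arc $(y+k,x+k)$, which has the opposite difference. The mirror images form a reversed copy of $G$ on $\{k,\ldots,2k-1\}$. Let $T'$ be the copy of $T$. Let $H_0$ be the digraph on $\ZZ_t$ whose arcs are those of $G$, their mirror images and, if $a$ is odd, the arc $(w,w+k)$. Then $H_0$ is rainbow, and it is a disjoint union of $a$ single arcs, the paths $T$ and $T'$, and isolated vertices. Since $a\equiv s\pmod2$,
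$$U(H_0)=\pm L\cup E,\qquad\mbox{where}\quad
E=\begin{cases}\{k,-k\}&\mbox{if $s$ is even,}\\ \{k,-k\}\setminus\{k\}&\mbox{if $s$ is odd.}\end{cases}$$
Here $k=-k$ in $\ZZ_t$ when $t$ is even. If $u$ is the first vertex of $T$, then $u+k$ is the last vertex of $T'$. So the arc $f=(u+k,u)$, of difference $-k$, joins $T'$ and $T$ into a directed path $T^+$ with $2b+1$ arcs.

It remains to adjust $H_0$ to a digraph $H$ that satisfies Lemma~\ref{lem:starter}. Note that $t-2r$ equals $2b$ for even $t$, and $2b+1$ for odd $t$.

\medskip
\noindent{\bf Part (1).} We need $R$ to consist of at most $r$ paths, and $\dci(t;U(H))$ to decompose into directed Hamilton cycles. Lemma~\ref{lem:pairs} takes care of the differences in $\pm L$.

\smallskip
{\sc Case 1}: $t$ is odd. Take $H=H_0+f$ and $R=T^+$. The only possible element of $U(H)$ outside $\pm L$ is $k$, which is coprime to $t=2k+1$.

\smallskip
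{\sc Case 2}: $t$ is even and $s$ is odd. Take $H=H_0$ and $R=T\cup T'$. Here $a\ge1$, so $r\ge2$, and $U(H)=\pm L$.

\smallskip
{\sc Case 3}: $t$ and $s$ are even. Now $U(H_0)=\pm L\cup\{k\}$, and we must dispose of $k$.

Suppose first that $h$ is even or $k$ is even. Since $b+c=\frac{t-s}{2}\ge1$, Lemma~\ref{lem:cut}(c) provides an arc $e$. Its span is 1, or is $k-1$ with $k$ even, so its difference $d$ is coprime to $t=2k$. We exchange $e$ for an arc of difference $k$. If $c=0$, take $H=H_0-e+f$, and let $R$ be $T^+$ without its last arc. If $c\ge1$, then $r\ge2$; obtain $H$ from $H_0$ by replacing the single arc $e$ with the single arc $(w,w+k)$, and take $R=T\cup T'$. Either way, $U(H)=\pm L\cup\{d\}$, as required.

Suppose now that $h$ and $k$ are both odd, so that $r\ge2$. Take $H=H_0$ and $R=T\cup T'$. Lemma~\ref{lem:pairs} applies to $L\setminus\{1\}$, and the difference $-1$ gives a Hamilton cycle. This leaves the differences $1$ and $k$. As both are odd, $\dci(t;\{1,k\})$ splits into two directed 2-factors: one leaves even vertices by difference 1 and odd vertices by difference $k$, and the other does the opposite. In each of them, two steps add $k+1$, which has order $k$ in $\ZZ_{2k}$. Hence both are Hamilton cycles.

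\medskip
\noindent{\bf Part (2).} Take the first, third, \ldots\ arcs of $T$, and the mirror images of its second, fourth, \ldots\ arcs. These $b$ arcs are pairwise vertex-disjoint. Complete each to a directed 2-cycle, and call the result $R$. Obtain $H$ from $H_0$ by replacing the arcs of $T\cup T'$ with those of $R$. An arc and its reverse have the same two differences as the arc and its mirror image, so $H$ is rainbow and $U(H)=U(H_0)$. This set is $\pm L$ or $\pm L\cup\{k\}$. The arcs of difference $k$ form a $(2^{\langle k\rangle})$-factor, so Lemma~\ref{lem:pairs} gives the required factorization.
\end{proof}

\begin{example}{\rm
Let $M=(3,3,3)$ and $t=16$, so that $k=8$, $r=6$, and $(h,b,c)=(2,2,1)$. Cutting the path $0,7,1,6,2,5,3,4$ by the word $00\,11\,001$ leaves the path $1,6,2$ and the arc $(3,4)$, with $L=\{6,7\}\cup\{2,3\}$. Their mirror images are the path $10,14,9$ and the arc $(12,11)$. With $w=0$, the factor $F$ in Lemma~\ref{lem:starter} consists of the cycles
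$$(x_1,3,4),\qquad (x_2,12,11),\qquad (x_3,0,8),$$
$$(x_4,1,6,2,x_5,10,14,9,x_6,5,x_7,7,x_8,13,x_9,15).$$
For part (2), the long cycle is replaced by $(1,6)$, $(14,10)$, and six 2-cycles that match $x_4,\ldots,x_9$ with $2,9,5,7,13,15$.}
\end{example}

The result on two tables now follows as it does in \cite{KadSaj}.

\bigskip
\noindent{\sc Proof of Theorem~\ref{thm:two}}. Theorem~\ref{thm:uniform} covers $m_1=m_2$, including the exception $(3,3)$. Let $m_1<m_2$. If $m_1\notin\{4,6\}$, then $\OP(m_1)$ has a solution by Theorem~\ref{thm:uniform}, and $\lceil\frac{m_1}{2}\rceil\le\lfloor\frac{m_2}{2}\rfloor$, so Theorem~\ref{thm:main}(1) applies. If $m_1\in\{4,6\}$, then Theorem~\ref{thm:Tra} leaves only $(4,5)$, $(4,6)$, and $(4,8)$. Solutions for these are listed in Appendix~\ref{app}. \hfill$\Box$

\section{Conclusion}

The hypotheses of Theorem~\ref{thm:main} can be read off from the word in Lemma~\ref{lem:cut}. The bound $s+a\le2\lfloor\frac t2\rfloor$ says that $b\ge0$. The fact that an odd table has at least three seats gives $h\ge0$. When $s$ and $t$ are even, the condition $t>s$ says that the word contains a 1.

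The first of these bounds is a limit of the framework itself. If the $s$ fixed vertices are pairwise non-adjacent in the starter, then at least $r$ of them lie on the new cycles, which forces $t\ge2r$. Extending a solution by a shorter cycle would therefore require a different reduction.

\appendix
\section{Three small cases with two tables}\label{app}

These solutions are reproduced from \cite[Section 3]{KadSaj} so that the deduction of Theorem~\ref{thm:two} can be checked without that paper. In each, one verifies that every vertex is followed by every other vertex exactly once.

\begin{itemize}
\item $\OP(4,5)$, on $\ZZ_8\cup\{\infty\}$: the eight translates of $(0,1,5,3)(2,4,7,6,\infty)$.

\item $\OP(4,6)$, on $\ZZ_9\cup\{\infty\}$: the translates by $0$, $3$, and $6$ of
$$\begin{array}{l}
(1,5,8,6)(0,2,4,3,\infty,7),\\
(2,7,3,6)(0,8,5,4,1,\infty),\\
(0,7,1,8)(2,6,3,4,5,\infty).
\end{array}$$

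\item $\OP(4,8)$, on $\{0,\ldots,11\}$: the eleven factors
$$\begin{array}{ll}
(3,10,4,11)(0,2,9,5,1,7,6,8), & (1,4,7,3)(0,11,5,9,2,10,8,6),\\
(0,7,5,3)(1,2,11,9,10,6,4,8), & (3,8,4,6)(0,5,10,2,1,9,11,7),\\
(0,3,11,1)(2,6,9,8,7,10,5,4), & (0,10,3,9)(1,5,8,11,6,7,2,4),\\
(0,8,10,11)(1,3,4,5,6,2,7,9), & (3,5,7,8)(0,9,4,10,1,6,11,2),\\
(4,9,7,11)(0,1,8,5,2,3,6,10), & (2,5,11,8)(0,6,1,10,9,3,7,4),\\
(1,11,10,7)(0,4,3,2,8,9,6,5). &
\end{array}$$
\end{itemize}

\end{document}
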